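\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\bp}{\mathbf{p}}
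\newcommand{\bq}{\mathbf{q}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Lt}{(\!(t^{1/e})\!)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ex}{ex}

\title{Cohomology intersection numbers of Euler--Laplace integrals\\ along arbitrary degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Goto and Matsubara-Heo expanded the cohomology intersection numbers of a regular holonomic GKZ system as a sum over the simplices of a regular triangulation. We prove such an expansion for every Euler--Laplace integral along every algebraic one-parameter degeneration of its coefficients, which need not be generic. The simplices are replaced by regions. A system of regions gives the correct expansion exactly when its ranks add up. Such a system always exists after one auxiliary factor $g^\ve$ is inserted, and this factor cannot be omitted in general. For GKZ systems we deduce an expansion attached to a regular subdivision and, in the regular holonomic case, a sharp bound for the order of the pole along each factor of the principal $A$-determinant.
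\end{abstract}

\section{Introduction}

Twisted de Rham theory, initiated by Aomoto (see \cite{AK}), regards a hypergeometric integral as a pairing between a cycle and a cohomology class. This paper deals with the Euler--Laplace integrals
\begin{equation}\label{EL}
\int\Phi\,\phi,\qquad \Phi=e^{h_0(x)}h_1(x)^{-\gamma_1}\cdots h_k(x)^{-\gamma_k}x^c .
\end{equation}
Here the $h_l$ are Laurent polynomials in $x=(x_1,\dots,x_n)$, the parameter is $\delta=(\gamma,c)\in\C^{k+n}$, and $\phi$ is an algebraic $n$-form on $V=\{x\in\Gm^n\mid h_1\cdots h_k\neq0\}$. The form $\phi$ has a class in the twisted cohomology group $\Ho^n(V,\Phi)$, whose dimension we denote by $\rk V$. Under the regularization condition, which holds for generic $\delta$, there is a perfect pairing $\langle\bullet,\bullet\rangle_V$ between $\Ho^n(V,\Phi)$ and $\Ho^n(V,\Phi^{-1})$. Its values are the cohomology intersection numbers. They govern the quadratic relations among the integrals \eqref{EL} (\cite{CM}).

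When the coefficients of the $h_l$ are independent variables, \eqref{EL} solves a GKZ system (\cite{GKZ}, \cite{M1}). Matsubara-Heo \cite{M1} expressed the intersection numbers through the $\Gamma$-series of a convergent unimodular triangulation. Goto and Matsubara-Heo \cite[Theorem 1.1]{GM} did so for every regular triangulation, assuming that $h_0=0$ and that $\delta$ is very generic. Related identities appear in the mirror symmetry of toric stacks (\cite{CCIT}, \cite{BH}). All of these are expansions at a torus fixed point of the toric variety of the secondary fan. They do not cover the other points of its boundary, the points of the discriminant, or families lying inside the discriminant, as families of Feynman integrals often do. The localization formulas of \cite{M2} allow special coefficients, but they concern logarithmic forms or expansions in the parameters.

Our aim is to remove these restrictions. Let $C$ be a smooth complex curve, let $t$ be a local parameter at a point $0\in C$, and let the coefficients of the $h_l$ be \emph{arbitrary} elements of $K=\C(C)$, with $h_1\cdots h_k\ne0$. A \emph{region} is a substitution $x=\rho_i(\xi;t)$, where $\xi$ runs over a smooth affine variety $W_i$ independent of $t$, such that
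\[
\rho_i^*\Phi=(\text{a function of }t)\cdot\Phi_{W_i}(\xi)\,G_i(\xi;t),\qquad G_i=1+(\text{positive powers of }t).
\]
A \emph{system of regions} is a finite set of \'etale injective substitutions of this kind with disjoint images (Definition \ref{def:region}). Our main result is as follows.

\begin{thm}\label{thm:intro}
\begin{enumerate}
\item[(1)] Take a system of regions, and assume the regularization condition on $V$ and on each $W_i$. Then $\sum_i\rk W_i\le\rk V$. Equality holds if and only if
\begin{equation}\label{main}
\langle\phi,\psi\rangle_V=\sum_i\big\langle G_i\,\rho_i^*\phi,\;G_i^{-1}\rho_i^*\psi\big\rangle_{W_i}
\end{equation}
for all $\phi,\psi\in\Omega^n(V)$, the right-hand side being computed term by term in $t$. In this case we call the system complete.
\item[(2)] After adjoining a root of $t$ to $K$, there is a rational function $g\in K(x)$ such that $\Phi g^\ve$ has a system of regions which is complete for generic $(\delta,\ve)$. For this system and $\phi,\psi\in\Omega^n(V)$, the coefficient of each power of $t$ on the right-hand side of \eqref{main} is a rational function of $(\delta,\ve)$ with no pole along $\ve=0$. Its restriction to $\ve=0$ is regular at every $\delta$ satisfying the regularization condition on $V$, and its value there is the corresponding Laurent coefficient of $\langle\phi,\psi\rangle_V$.
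\item[(3)] The factor $g^\ve$ cannot be omitted in general, even if $h_0=0$, $k=1$ and $n=2$.
\end{enumerate}
\end{thm}

Thus there is an expansion along every algebraic arc and for every parameter at which the intersection form is defined. The series attached to a single region is treated formally. The construction in (2) uses toroidalization and is not combinatorial, but in concrete cases one can write down regions and check them by (1).

We do this in three cases. The cells of a regular subdivision give Theorem \ref{thm:GKZ}; its special case with $h_0=0$ and simplicial cells is \cite[Theorem 1.1]{GM}. Initial degenerations give the expansion for every family of hyperplane arrangements (Proposition \ref{prop:trop}). Finally, regions at the discriminants give a sharp bound for the denominator of each intersection number of a regular holonomic GKZ system (Theorem \ref{thm:pole}). These denominators were considered in \cite[Theorem 3.4]{MT}; the analogous question for global residues was studied in \cite{CDS}.

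The notion of a region and the use of auxiliary exponents come from the asymptotic analysis of Feynman integrals (\cite{BS}, \cite{PS}). Critical points of a degenerating family were sorted by their valuations in \cite{ABF}. The recent preprints \cite{CP1}, \cite{CP2} distribute the critical points, and so the rank, of a Feynman integral among its regions. Shrinking a variety to improve its degeneration is an idea from tropical geometry (\cite{LQ}). What we add is the identity \eqref{main} for the intersection form, and the existence theorem in the presence of an arbitrary exponential factor.

The paper is arranged as follows. In \S2.1 and \S2.2 we collect the properties of the intersection form that we need. Parts (1) and (3) of Theorem \ref{thm:intro} are proved in \S2.3, and the applications are given in \S2.4 and \S2.5. Part (2) is proved in \S3.

\medskip\noindent
\textbf{Notation.} ``Generic'' means outside a countable union of proper algebraic subsets. For a vector $s$, the sum of its entries is $|s|$, and $\Gamma(s)$, $\sin\pi s$, $s!$ are products over the entries. We put $(\gamma)_b=\Gamma(\gamma+b)/\Gamma(\gamma)$. We abbreviate ``simple normal crossing'' to snc.

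\section{The expansion of intersection numbers by regions}

\subsection{Generalities on the cohomology intersection form}

Let $\Bbbk$ be $\C$ or the function field of a complex variety, and let $U$ be smooth and affine over $\Bbbk$, of pure dimension $n$. For $f\in\OO(U)$, units $g_j$ and complex exponents $\alpha=(\alpha_j)$, put
\[
\Phi=e^f\prod_jg_j^{\alpha_j},\qquad\omega=d\log\Phi,\qquad \Ho^p(U,\Phi)=\Ho^p(\Omega^\bullet(U),d+\omega\wedge),\qquad\rk U=\dim\Ho^n(U,\Phi).
\]

Suppose first that $\Bbbk=\C$. We use the following standard facts (see \cite{KS}, \cite{FSY}). Tempered currents form flabby sheaves in the Zariski topology, and their Dolbeault complexes resolve the sheaves of algebraic forms. In particular they compute $\Ho^p(U,\Phi)$. If $\Ho_c^p(U,\Phi)$ is the cohomology of rapidly decreasing forms, integration pairs it perfectly with $\Ho^{2n-p}(U,\Phi^{-1})$. For $f=0$ it is the cohomology with compact support.

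The \emph{regularization condition} says that $\Ho^p_c(U,\Phi)\to\Ho^p(U,\Phi)$ is bijective for all $p$. It implies the same for $\Phi^{-1}$, and the vanishing of these groups for $p\neq n$. Writing $\reg$ for the inverse map, we set
\[
\langle\phi,\psi\rangle_U=(-1)^{n(n-1)/2}\int_U\reg(\phi)\wedge\psi .
\]
The sign makes the form multiplicative on products, in agreement with the formulas of \cite{GM}.

Let $X$ be a smooth projective compactification of $U$ with snc boundary $D=\sum D_i$, and let $P$ be an effective divisor supported on $D$. We call $(X,P)$ \emph{adapted} if $df$ is a section of $\FF=\Omega^1_X(\log D)(P)$ with no zero on $P$. This holds, for instance, if $f$ extends to a morphism $X\to\PP^1$ with polar divisor $P$. The \emph{exponent} along $D_i$ is the linear form $\ell_i(\alpha)=\sum_j\alpha_j\ord_{D_i}g_j$. For $B=\sum b_iD_i$ we consider, as in \cite{Yu}, the complex
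\[
\KK(B)=\big(\textstyle\bigwedge^\bullet\FF\otimes\OO(B),\ d+\omega\wedge\big).
\]
For $B\geq0$ let $\iota_B:\mathbb H^\bullet(X,\KK(-B))\to\mathbb H^\bullet(X,\KK(B))$ be the natural map.

\begin{lem}\label{lem:log}
\begin{enumerate}
\item[(1)] Regard $\alpha$ as indeterminates. The inclusion $\KK(B-D_i)\subset\KK(B)$ is a quasi-isomorphism if $D_i\subset P$. Otherwise it becomes one after inverting $\ell_i(\alpha)-b_i$.
\item[(2)] For fixed $\alpha$ and large $b_i$, the map $\Ho_c^\bullet(U,\Phi)\to\Ho^\bullet(U,\Phi)$ is identified with $\iota_B$.
\item[(3)] Suppose that $\ell_i(\alpha)\notin\Z$ for all $D_i\not\subset P$. Then the regularization condition holds, and $\rk U=\deg c_n(\FF)$ is the number of zeros of $\omega$ on $U$, counted with multiplicities.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $D_i\subset P$, the quotient is the Koszul complex of a nowhere vanishing section of $\FF|_{D_i}$, so it is acyclic. Hence we may allow poles of any order along $P$. If $D_i=\{u=0\}\not\subset P$, contraction with $u\partial_u$ then acts on the quotient. By Cartan's formula it is a homotopy from $\ell_i(\alpha)-b_i$ to zero.

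(2) By (1) and a direct limit, $\mathbb H^p(\KK(B))=\Ho^p(U,\Phi)$. Rapidly decreasing forms are contained in the Dolbeault complex of $\KK(-B)$, which gives a map $\Ho^p_c(U,\Phi)\to\mathbb H^p(\KK(-B))$. The Serre dual of $\KK(-B)$ is the complex $\KK(B-D-nP)$ for $\Phi^{-1}$. So integration identifies both groups with the dual of $\Ho^{2n-p}(U,\Phi^{-1})$.

(3) The first assertion follows from (1) and (2). By the Riemann--Roch theorem,
\[
\rk U=\sum_p(-1)^{n-p}\chi\big(\textstyle\bigwedge^p\FF\otimes\OO(B)\big)=\deg c_n(\FF).
\]
The section $\omega$ of $\FF$ has no zero on $P$. It has none on $D\setminus P$, because its residues are non-zero. Its zero scheme is therefore projective and affine, hence finite of length $\deg c_n(\FF)$.
\end{proof}

Let $\phi,\psi\in\Ho^0(X,\Omega_X^n(B))$. Only the $(0,n)$-component of $\reg(\phi)$ contributes to the intersection number. Therefore
\begin{equation}\label{trace}
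\langle\phi,\psi\rangle_U=\pm(\tpi)^n\operatorname{Tr}\big(\psi\cdot\operatorname{pr}(\iota_B^{-1}[\phi])\big),
\end{equation}
where $\operatorname{pr}:\KK(-B)\to\OO(-B)$ is the projection, $\operatorname{Tr}$ is the trace on $\Ho^n(X,\Omega^n_X)$, and the sign depends only on $n$. Over a function field $\Bbbk$ we define the regularization condition by Lemma \ref{lem:log}(2) and the intersection form by \eqref{trace}. These definitions commute with specialization to a general point, so Lemma \ref{lem:log}(3) remains true.

\begin{lem}\label{lem:rat}
Fix $\phi,\psi$ and suppose that the regularization condition holds for some $\alpha$. There is a rational function in $\Bbbk(\alpha)$ which is regular at every such $\alpha$ and takes the value $\langle\phi,\psi\rangle_U$ there. It is given by \eqref{trace} for any $B\ge0$ which bounds the poles of $\phi,\psi$ and for which $\iota_B$ is bijective over $\Bbbk(\alpha)$. If no exponent $\ell_i$ along the support of a divisor $B\geq0$ bounding the poles vanishes identically, the denominator is a product of factors $\ell_i(\alpha)-b$, with these $\ell_i$ and $b\in\Z$.
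\end{lem}

\begin{proof}
The cone of $R\Gamma(\KK(-B))\to R\Gamma(\KK(B))$ is a perfect complex over $\Bbbk[\alpha]$, compatible with base change. If it is acyclic at a point, it is acyclic near that point, and \eqref{trace} is regular there. For $0\le B\le B'$ the inclusion $\KK(B)\subset\KK(B')$ is a quasi-isomorphism over $\Bbbk(\alpha)$. Hence $\iota_{B'}^{-1}[\phi]$ maps to $\iota_B^{-1}[\phi]$ when both are defined, and the function does not depend on $B$. The last assertion follows from Lemma \ref{lem:log}(1).
\end{proof}

Suppose that the $g_j$ embed $U$ as a closed subvariety of a torus, as is the case for \eqref{EL}. Choose $X$ so that $f$ and all $g_j$ extend to morphisms to $\PP^1$. Every point of $D$ is then a zero or a pole of some $g_j$, so no $\ell_i$ vanishes identically (cf.\ \cite{Huh}). Thus Lemma \ref{lem:log}(3) applies for generic $\alpha$.

\subsection{The class of the diagonal}

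Let $\II_U$ be the ideal of the diagonal in $U\times U$, and give $\Omega^\bullet=\Omega^\bullet(U\times U)$ the differential twisted by $\Phi\boxtimes\Phi^{-1}$. The local cohomology $\Ho^q_{\II_U}(\Omega^p)$ vanishes for $q\ne n$. For local generators $u_1,\dots,u_n$ of $\II_U$, the fundamental class
\begin{equation}\label{fund}
\left[\frac{du_1\wedge\dots\wedge du_n}{u_1\cdots u_n}\right]\in\Ho^n_{\II_U}(\Omega^n)
\end{equation}
does not depend on the generators. It is killed by $d$, by $\II_U$ and by $d\II_U$. The form $d\log(\Phi\boxtimes\Phi^{-1})$ restricts to zero on the diagonal, so \eqref{fund} is a cocycle for the twisted differential. Forgetting the support, we obtain
\[
\mathfrak d_U\in\Ho^{2n}(U\times U,\Phi\boxtimes\Phi^{-1})=\Ho^n(U,\Phi)\otimes\Ho^n(U,\Phi^{-1}).
\]
The next lemma is the twisted form of a classical fact.

\begin{lem}\label{lem:diag}
Assume the regularization condition, and let $\mathbf I_U=(\langle\phi_i,\psi_j\rangle_U)$ be the intersection matrix of two bases. Then the matrix of $\mathfrak d_U$ is $\pm(\tpi)^n\,{}^t\mathbf I_U^{-1}$, with a sign depending only on $n$.
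\end{lem}

\begin{proof}
We may assume $\Bbbk=\C$. Tempered currents compute local cohomology. By Cauchy's formula, \eqref{fund} is the Dolbeault class of $\pm(\tpi)^n$ times the current of integration over the diagonal. This multiple of the current is of type $(n,n)$ and closed for the twisted differential, so it represents $\mathfrak d_U$. Evaluating on $\reg(\psi_i)\boxtimes\reg(\phi_j)$ gives $\mathbf I_U\,{}^t\mathfrak d_U\,\mathbf I_U=\pm(\tpi)^n\mathbf I_U$.
\end{proof}

\subsection{Main results}

Let $(V,\Phi)$ be any pair as in \S2.1 over $K\subset\C(\!(t)\!)$. We write $\mathbb K$ for the field of Puiseux series and $\mathbb O$ for its valuation ring.

\begin{defn}\label{def:region}
A \emph{system of regions} is a smooth affine complex variety $W$ of pure dimension $n$, not necessarily connected, with a $K$-algebra homomorphism $\rho^*:\OO(V)\to\OO(W)\Lt$ for some $e\geq1$, subject to the following conditions.
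\begin{enumerate}
\item[(R1)] $\rho^*df$ contains no negative power of $t$.
\item[(R2)] $\rho^*\Omega^1(V)$ generates $\Omega^1(W)\Lt$, and the induced map $\rho:W(\mathbb O)\to V(\mathbb K)$ is injective.
\end{enumerate}
The connected components of $W$ are the \emph{regions}.
\end{defn}

On each region we have $\rho^*f=\lambda(t)+f_W+\cdots$ and $\rho^*g_j=t^{w_j}g_{j,W}(1+\cdots)$. Here the dots stand for positive powers of $t$, and $g_{j,W}$ is a unit on $W$. Thus
\begin{equation}\label{factor}
\rho^*\Phi=e^{\lambda(t)}t^{w\cdot\alpha}\,\Phi_W\,G,\qquad\Phi_W=e^{f_W}\prod_jg_{j,W}^{\alpha_j},\qquad G\in1+t^{1/e}\OO(W)[\alpha][[t^{1/e}]].
\end{equation}
Since $\rho^*\omega=d\log\Phi_W+d\log G$, the map $\phi\mapsto G\rho^*\phi$ is a morphism of twisted de Rham complexes. It induces $\ex:\Ho^n(V,\Phi)\to\Ho^n(W,\Phi_W)\Lt$. In the same way $\psi\mapsto G^{-1}\rho^*\psi$ induces a map $\ex^\vee$ for $\Phi^{-1}$. The following theorem contains Theorem \ref{thm:intro}(1).

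\begin{thm}\label{thm:crit}
For every $\alpha$ we have $(\ex\otimes\ex^\vee)\,\mathfrak d_V=\mathfrak d_W$. Suppose that the regularization condition holds on $V$ and on $W$. Then $\rk W\le\rk V$, with equality if and only if
\begin{equation}\label{isom}
\langle\phi,\psi\rangle_V=\langle\ex\phi,\ex^\vee\psi\rangle_W\qquad\text{for all }\phi,\psi .
\end{equation}
In that case $\ex$ becomes an isomorphism over $\C\Lt$.
\end{thm}

\begin{proof}
The ring $R=\OO(W\times W)\Lt$ is flat over $\OO(W\times W)$, and $\rho\times\rho$ makes it an algebra over $\OO(V\times V)$. We claim that
\begin{equation}\label{ideals}
\II_VR=\II_WR .
\end{equation}
The ideal $\II_WR$ is the kernel of the restriction $R\to\OO(W)\Lt$, so it contains $\II_VR$. It suffices to compare the two ideals at a maximal ideal $\mathfrak m\supset\II_VR$. As $R$ is an affinoid algebra, $\mathfrak m$ is given by a pair $(\xi,\xi')\in W(\mathbb O)^2$ (\cite[7.1.1]{BGR}). We have $\rho(\xi)=\rho(\xi')$, so $\xi=\xi'$ and $\mathfrak m\supset\II_WR$. By (R2), $\II_V$ generates $\II_WR/\II_W^2R=\Omega^1(W)\Lt$. Nakayama's lemma gives \eqref{ideals}.

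Consider the complex $\Omega^\bullet(W\times W)\Lt$ twisted by $\Phi_W\boxtimes\Phi_W^{-1}$. The construction of \S2.2 applies to it and to the ideal \eqref{ideals}. It yields $\mathfrak d_W$, as one sees by using local generators of $\II_W$ in \eqref{fund}. This complex also receives the morphism $(G\boxtimes G^{-1})(\rho\times\rho)^*$ from the twisted complex of $V\times V$. By \eqref{ideals}, local generators of $\II_V$ may be used in \eqref{fund} as well, so $(\rho\times\rho)^*$ preserves the fundamental class. The factor $G\boxtimes G^{-1}$ fixes this class, because it is congruent to $1$ modulo \eqref{ideals}. This proves the first assertion.

Let $M,M'$ be the matrices of $\ex,\ex^\vee$. By Lemma \ref{lem:diag}, the first assertion reads $M'\,\mathbf I_V^{-1}\,{}^tM=\mathbf I_W^{-1}$. Hence $\rk W\le\rk V$. If the ranks are equal, $M$ and $M'$ are invertible and $\mathbf I_V={}^tM\,\mathbf I_WM'$, which is \eqref{isom}. Conversely, this last equation forces $\rk V\le\rk W$.
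\end{proof}

We next prove Theorem \ref{thm:intro}(3).

\begin{prop}
Let $h_0=0$, $k=1$ and $h_1=t+(x_1-1)^2(x_2-1)^2$. No system of regions is complete for generic $\delta$.
\end{prop}

\begin{proof}
Suppose that one is, and take a generic real $\delta$ with $0<c_1,c_2<1<\gamma$. Pull-back by $(\xi,t)\mapsto(\rho(\xi;t),t)$ commutes with the total exterior derivative. By \eqref{factor} and Theorem \ref{thm:crit}, the Gauss--Manin connection is therefore isomorphic over $\C\Lt$ to a direct sum of connections $d+\lambda_i\,dt/t$ with $\lambda_i\in\R$. It has a regular singularity (\cite{Del}), so every period is a finite sum of terms $t^{\lambda_i}\cdot(\text{convergent Laurent series in }t^{1/e})$.

The convergent integral of $\Phi\,dx/x$ over $\R_{>0}^2$ is a period, as it equals the integral over the regularization of this cycle (\cite[\S3.2]{AK}). Putting $a=x_1-1$ and $u=(x_1-1)(x_2-1)$, we write it as $\int_\R(t+u^2)^{-\gamma}\mu(u)\,du$, where
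\[
\mu(u)=\int_{a>-1,\ u/a>-1}(1+a)^{c_1-1}\Big(1+\frac ua\Big)^{c_2-1}\frac{da}{|a|}=2\log\frac1{|u|}+O(1)\qquad(u\to0).
\]
So this period is asymptotic to $t^{1/2-\gamma}\log(1/t)\int_\R(1+v^2)^{-\gamma}dv$ as $t\to+0$, a contradiction.
\end{proof}

\subsection{Consequences for GKZ systems and arrangements}

Let $J_0\sqcup\dots\sqcup J_k=\{1,\dots,N\}$ and $h_l=\sum_{j\in J_l}z_jx^{a(j)}$. The Cayley matrix $A$ has columns $A_j=(\mathbf e_l,a(j))\in\Z^{k+n}$ for $j\in J_l$, where $\mathbf e_0=0$ and $\mathbf e_1,\dots,\mathbf e_k$ is the standard basis. We assume that $A$ has rank $n+k$. Let $\vol(A)$ be $(n+k)!$ times the volume of the convex hull of its columns and the origin.

With $y_l=-\gamma_l/h_l$, the zeros of $\omega$ are the solutions of $\sum_jz_j(y,x)^{A_j}A_j=-\delta$ in $\Gm^{k+n}$. For generic $(z,\delta)$ no initial system of these equations has a solution. For a proper face through the origin this is because $\delta$ is not in its span, and for the other faces it follows from Bertini's theorem. Kouchnirenko's theorem and Lemma \ref{lem:log} give
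\begin{equation}\label{rkvol}
\rk V=\vol(A).
\end{equation}
For $\bp=(b,a)\in\Z^k\times\Z^n$ and $\bq\in\Z^{k+n}$ we put
\[
\phi_\bp=(-1)^{|b|}(\gamma)_b\,\frac{x^a}{h^b}\frac{dx}x,\qquad\psi_\bp=(-\gamma)_b\,\frac{x^a}{h^b}\frac{dx}x,\qquad I_A(\bp,\bq)=\frac{\langle\phi_\bp,\psi_\bq\rangle_V}{(\tpi)^n\gamma_1\cdots\gamma_k},
\]
where $h^b=h_1^{b_1}\cdots h_k^{b_k}$. Then $I_A(\bp,\bq)$ is a rational function of $(z,\delta)$, and
\begin{equation}\label{deriv}
\partial_{z_j}(\Phi\phi_\bp)=\Phi\phi_{\bp+A_j},\qquad\partial_{z_j}(\Phi^{-1}\psi_\bq)=-\Phi^{-1}\psi_{\bq+A_j}.
\end{equation}

Take any $\nu\in\Z^N$. A subset $\s\subset\{1,\dots,N\}$ belongs to the regular subdivision $T(\nu)$ if the submatrix $A_\s$ has rank $n+k$ and some linear form $\nn$ satisfies $\nn\cdot A_j=\nu_j$ for $j\in\s$ and $\nn\cdot A_j<\nu_j$ for $j$ in the complement $\bs$. We call $T(\nu)$ \emph{convergent} if $\sum_{\s}\vol(A_\s)=\vol(A)$. This is automatic when $h_0=0$.

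\begin{thm}\label{thm:GKZ}
Replace $z_j$ by $t^{\nu_j}z_j$ and expand in $t$. The identity
\begin{equation}\label{subdiv}
I_A(\bp,\bq)=\sum_{\s\in T(\nu)}\ \sum_{\mm,\mm'\in\Z_{\ge0}^{\bs}}\frac{z_{\bs}^{\mm}(-z_{\bs})^{\mm'}}{\mm!\,\mm'!}\,I_{A_\s}(\bp+A_{\bs}\mm,\ \bq+A_{\bs}\mm')
\end{equation}
holds for all $\bp,\bq$ if and only if $T(\nu)$ is convergent. In that case, for general $z$, each coefficient of the right-hand side is regular, and \eqref{subdiv} is valid, at every $\delta$ which satisfies $\gamma_l\notin\Z$ and the regularization condition on $V$.
\end{thm}

\begin{proof}
Fix generic $(z,\delta)$. For $\s\in T(\nu)$ write $\nn=(\nn',\nn'')\in\Q^k\times\Q^n$ and substitute $x=t^{-\nn''}\xi$. Then
\[
h_l=t^{\nn'\cdot\mathbf e_l}\sum_{j\in J_l}z'_j\xi^{a(j)},\qquad z'_j=t^{\nu_j-\nn\cdot A_j}z_j .
\]
This is a region whose variety and integrand are those of the matrix $A_\s$. Since $\nn''$ determines $\nn'$, different cells give different valuations of $x$, so their regions are disjoint. By \eqref{deriv} and Taylor's formula,
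\[
G\rho^*\phi_\bp=t^{-\nn\cdot\bp}\sum_\mm\frac{(z'_{\bs})^{\mm}}{\mm!}\,\phi_{\bp+A_{\bs}\mm},
\]
and likewise for $\psi_\bq$ with $-z'_{\bs}$. Hence \eqref{subdiv} is \eqref{isom}, and the first assertion follows from Theorem \ref{thm:crit} and \eqref{rkvol}. By Lemma \ref{lem:rat}, the left-hand side has a denominator in $\delta$ which is independent of $t$ and does not vanish at the parameters in question. This gives the second assertion.
\end{proof}

In the setting of \cite{GM}, the last assertion covers all non-resonant $\delta$ with $\gamma_l\notin\Z$ (\cite[2.15]{GKZ}), whether very generic or not.

\begin{cor}
If $T(\nu)$ is a convergent triangulation, then
\begin{equation}\label{triang}
I_A(\bp,\bq)=\sum_{\s\in T(\nu)}\sum_{\mm,\mm'}\frac{(-1)^{|\mm'|+|s+s'|}}{|\det A_\s|}\,\frac{\pi^{n+k}}{\sin\pi s}\cdot\frac{z_\s^{-s}z_{\bs}^{\mm}}{\Gamma(1-s)\,\mm!}\cdot\frac{z_\s^{-s'}z_{\bs}^{\mm'}}{\Gamma(1-s')\,\mm'!}.
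\end{equation}
Here $s=A_\s^{-1}(\delta+\bp+A_{\bs}\mm)$ and $s'=A_\s^{-1}(-\delta+\bq+A_{\bs}\mm')$, and only the terms with $s+s'\in\Z^\s$ are kept.
\end{cor}

\begin{proof}
For a simplex $\s$ put $s=A_\s^{-1}(\delta+\bp)$ and $w=A_\s^{-1}(\bp+\bq)$. By the reflection formula it suffices to show that
\begin{equation}\label{simplex}
I_{A_\s}(\bp,\bq)=\frac{(-z_\s)^{-w}}{|\det A_\s|}\frac{\Gamma(s)}{\Gamma(1+s-w)}\quad(w\in\Z^\s),\qquad I_{A_\s}(\bp,\bq)=0\quad(w\notin\Z^\s).
\end{equation}
Absorbing $x^ah^{-b}$ into $\Phi$, we see that $I_{A_\s}$ is invariant under $(\delta,\bp,\bq)\mapsto(\delta+\bp,0,\bp+\bq)$. So let $\bp=0$.

The functions $\xi_j=z_jx^{a(j)}$, $j\in\s$, define an isogeny of degree $|\det A_\s|$ from $\Gm^n$ to $\Gm^{\s\cap J_0}\times\prod_{l\ge1}(\Gm^{\s\cap J_l}/\Gm)$. Its kernel preserves $\omega$ and $\phi_0$, and acts on $\psi_\bq$ by the character $\bq\bmod\Z A_\s$. This gives the vanishing. On the target, $\Phi$ is a product of the factors $e^{\xi_j}\xi_j^{s_j}$ for $j\in\s\cap J_0$ and $(\sum\xi_j)^{-\gamma_l}\prod\xi_j^{s_j}$, where $j$ runs over $\s\cap J_l$. Up to powers of $\tpi$, the invariant volume forms of these factors have self-intersection numbers $1/s_j$ and $\gamma_l/\prod s_j$ (\cite{MMT}, \cite{Mat}). Hence $I_{A_\s}(0,0)=(|\det A_\s|\prod s_j)^{-1}$. Finally, $\sum_{j\in\s}z_j\psi_{\bq+A_j}A_j=\psi_\bq\,(\bq-\delta)$ in cohomology, that is, $z_j\psi_{\bq+A_j}=(w_j-s_j)\psi_\bq$. This recursion gives \eqref{simplex}.
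\end{proof}

Suppose that $h_0=0$ and that the columns generate $\Z^{k+n}$, and let $\deg$ be the sum of the first $k$ coordinates. If $\bp+A_{\bs}\mm\equiv A_{\bs}\mathbf k$ modulo $\Z A_\s$, then
\[
\frac{(-1)^{|\mm'|+|s+s'|}}{\sin\pi s}=\frac{(-1)^{\deg\bq+|\mathbf k|}}{\sin\pi A_\s^{-1}(\delta+A_{\bs}\mathbf k)}.
\]
Collecting the terms of \eqref{triang} by the class of $A_{\bs}\mathbf k$, we recover \cite[Theorem 1.1]{GM}.

We turn to special coefficients. Let $h_0=0$, let the $h_l$ be arbitrary over $K$, and embed $V$ in $\Gm^{k+n}$ by $(h,x)$. For $w\in\Q^{k+n}$ let $\mathcal V_w$ be the closure of $t^{-w}V$ in the torus over $\C[[t^{1/e}]]$. Its special fiber $W_w$ is an initial degeneration of $V$.

\begin{prop}\label{prop:trop}
If all $W_w$ are smooth, then those of non-zero rank form a system of regions which is complete for generic $\delta$. This applies whenever $h_1,\dots,h_k$ are polynomials of degree one.
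\end{prop}

\begin{proof}
A smooth affine variety has only trivial formal deformations, so the completion of $\OO(\mathcal V_w)$ is $\OO(W_w)[[t^{1/e}]]$. This gives a region whose image consists of the points of valuation $w$. For generic $\delta$, Lemma \ref{lem:log}(3) applies to $V$ and to all $W_w$. The zero scheme of $\omega$ on the completion of $\mathcal V_w$ is locally defined by $n$ equations and has a finite special fiber, so it is finite and flat. Thus $\rk W_w$ counts the zeros of $\omega$ of valuation $w$, and $\sum_w\rk W_w=\rk V$. The last assertion holds because initial degenerations of linear spaces are linear.
\end{proof}

\subsection{The denominator of an intersection number}

Let $h_0=0$, and assume that the columns of $A$ are distinct and generate $\Z^{k+n}$. The poles of $I_A(\bp,\bq)$ in $z$ lie on the zero locus of the principal $A$-determinant (\cite[\S2.4]{GM}). Its irreducible factors are the non-constant discriminants $\Delta_\tau$ of the faces $\tau$ of the convex hull of the columns. For a vertex $A_j$ the discriminant is $z_j$. For such a face $\tau$ put
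\[
\mu_\tau(\mathbf u)=\max_LL(\mathbf u)-\dim\tau,
\]
where $L$ runs over the vertices of the polyhedron of linear forms
\begin{equation}\label{poly}
\{L\mid L(A_j)=1\ (j\in\tau),\ \ L(A_j)\le0\ (j\notin\tau)\}.
\end{equation}

\begin{thm}\label{thm:pole}
The order of the pole of $I_A(\bp,\bq)$ along $\Delta_\tau=0$ is at most $\max\{0,\mu_\tau(\bp+\bq)\}$. Equality holds whenever $\bp+\bq$ lies in a certain sublattice of finite index and avoids finitely many hyperplanes.
\end{thm}

\begin{proof}
By \eqref{triang}, $I_A$ is invariant under the action of $GL_{k+n}(\Z)$ on $(A,\delta,\bp,\bq)$. So we may assume that $k=1$ and $a(j)=(a'(j),a''(j))\in\Z^m\times\Z^{n-m}$, where $m=\dim\tau$ and $\tau=\{j\mid a''(j)=0\}$. We may also assume that $a(j)=0$ for one $j\in\tau$. The vertices of \eqref{poly} are the forms $L(b,a',a'')=b-w\cdot a''$, where $w$ is a vertex of $\{w\mid w\cdot a''(j)\ge1\ (j\notin\tau)\}$. Put $\tau_w=\{j\mid w\cdot a''(j)=1\}$. Let $v_w$ be the normalized volume of the convex hull of $0$ and the $a''(j)$, $j\in\tau_w$. If $m=n$, there is one $w$ and $v_w=1$.

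Let $z^0$ be a generic point of $\{\Delta_\tau=0\}$, let $h^0$ be the corresponding polynomial, and let $h^0_\tau(x')$ be its part on $\tau$. We use two known facts. First, the singular points of $\{h^0_\tau=0\}\subset\Gm^m$ are non-degenerate and form one orbit of the finite group $\{x'\mid x'^{a'(j)}=1\ (j\in\tau)\}$. The tangent space of $\{\Delta_\tau=0\}$ consists of the polynomials whose part on $\tau$ vanishes on this orbit (\cite[Chapter 1]{GKZbook}). Second, if $i_\tau$ is the order of that group and $V^0=\{h^0\neq0\}$, then
\begin{equation}\label{drop}
(-1)^n\chi(V^0)=\vol(A)-i_\tau\sum_wv_w .
\end{equation}
Indeed, $i_\tau\sum v_w$ is the multiplicity of $\Delta_\tau$ in the principal $A$-determinant (\cite[Chapter 10, Theorem 1.2]{GKZbook}), and this multiplicity is the drop of the signed Euler characteristic (\cite{Est}, \cite[\S2.2]{FM}).

The line $h_1=h^0+t$ is transversal to the discriminant, so we compute the order along it. The identity substitution gives the region $V^0$, of rank \eqref{drop}. For each singular point $x_0'$ and each $w$, the substitution
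\[
x'=x_0'\exp(t^{1/2}\xi),\qquad x''=t^w\eta
\]
turns $h_1$ into $t(F+\cdots)$. Here $F=1+Q(\xi)+\sum_{j\in\tau_w}y_j$, where $Q$ is a non-degenerate quadratic form independent of $x'_0$ and $y_j=z^0_j\,x_0'^{\,a'(j)}\eta^{a''(j)}$. We obtain the region $\{F\neq0\}\subset\A^m\times\Gm^{n-m}$ with integrand $F^{-\gamma}\eta^{c''}$. All these regions are disjoint, as one sees from the valuations of $h_1$ and $x''$ and the limit of $x'$.

Diagonalize $Q$, so that $F$ is Newton non-degenerate. Compactify the region by a smooth projective fan which refines the normal fan of $F$ and contains the cone $\R^m_{\ge0}\times0$. The boundary is snc. The exponent along $F=0$ is $-\gamma$, and along the divisor of a ray $(u,v)$ outside that cone it is
\[
c''\cdot v-\gamma\min\{0,\ 2u_1,\dots,2u_m,\ v\cdot a''(j)\ (j\in\tau_w)\}.
\]
None of these vanishes identically, so Lemma \ref{lem:log}(3) applies for generic $\delta$. The critical points lie on $\xi=0$, and by \eqref{rkvol} there are $v_w$ of them. By \eqref{drop} the system is complete. In \eqref{isom}, the region $V^0$ contributes no negative power of $t$, and the region of $(x'_0,w)$ contributes powers $\geq m-L(\bp+\bq)$. This proves the bound.

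For the equality, we shift $\delta$ as before so that $\bp=0$, and write $\bq=(b,q',q'')$. Outside finitely many hyperplanes the maximum of $L(\bq)$ is attained at a single $w$. With $\vartheta=d\xi\,d\eta/\eta$, we must show that
\begin{equation}\label{lead}
\sum_{x'_0}\big\langle\vartheta,\ x_0'^{\,q'}\eta^{q''}F^{-b}\vartheta\big\rangle_{\{F\ne0\}}
\end{equation}
is a non-zero function of the free coefficients $z^0_j$, $j\in\tau_w$. Degenerate them by a weight which triangulates $\tau_w$. As in Theorem \ref{thm:GKZ}, each simplex $\s$ gives a region $\eta\mapsto t^{-\nn_\s}\eta$, and these regions form a complete system because the volumes add up. Outside finitely many further hyperplanes, the orders $-\nn_\s\cdot q''$ are distinct. So it suffices to treat \eqref{lead} with $\tau_w$ replaced by a simplex $\s$.

For $\bq$ in a sublattice of finite index, $(q',q'')$ is an integral combination of the $a(j)$, $j\in\tau\cup\s$. Then $x_0'^{\,q'}\eta^{q''}$ is a monomial $y^\kappa$ times a non-zero constant independent of $x_0'$. Hence \eqref{lead} is a non-zero multiple of $\langle\vartheta_0,y^\kappa F^{-b}\vartheta_0\rangle$, computed on $\{F=1+\sum\xi_i^2+\sum y_j\ne0\}$ with $\vartheta_0=d\xi\,dy/y$. The cohomology of this variety has rank one. Integration by parts in $\xi$ shows that it is spanned by the forms $y^{\kappa'}F^{-b'}\vartheta_0$. Integer shifts of the parameters permute these forms transitively, so for generic parameters all of them have non-zero classes. The same holds for the dual twist, and the intersection number is non-zero.
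\end{proof}

Thus $I_A(\bp,\bq)\prod_\tau\Delta_\tau^{\max\{0,\lfloor\mu_\tau(\bp+\bq)\rfloor\}}$ is a polynomial in $z$. Its degree is known, since $I_A(\bp,\bq)$ is homogeneous of degree $-\deg(\bp+\bq)$. It is therefore determined by finitely many terms of \eqref{triang}.

\begin{exa}
Take $h_1=z_1+z_2x_1+z_3x_2+z_4x_1^2+z_5x_2^2$, as in \cite[\S2.3]{GM}, and write $\bp+\bq=(b,a_1,a_2)$. With $\Delta=4z_1z_4z_5-z_2^2z_5-z_3^2z_4$, the numbers $\mu_\tau$ are
\[
\begin{array}{c|c|c|c|c|c}
\Delta&z_2^2-4z_1z_4&z_3^2-4z_1z_5&z_1&z_4&z_5\\ \hline
b-2&b-a_2-1&b-a_1-1&b-a_1-a_2&a_1+\frac{a_2}2-b&a_2+\frac{a_1}2-b
\end{array}
\]
For $(1,1,1)$ they are all less than $1$. So $I_A$ is a polynomial of degree $-1$, that is, zero. This explains the vanishing of $\langle dx/h_1,dx/x\rangle$ noted in \cite{GM}. For $(3,2,2)$ we find that $\Delta\cdot I_A$ is independent of $z$.
\end{exa}

\section{Construction of a complete system of regions}

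This section proves Theorem \ref{thm:intro}(2). We take $C$ affine and shrink it around $0$ whenever necessary.

\subsection{Preparation}

Let $\XX\to C$ be a morphism from a smooth variety, and let $\BB$ be an snc divisor containing the support of the special fiber $\XX_0$. We put $\Omega^1_{\XX/C}(\log\BB)=\Omega^1_\XX(\log\BB)/\OO\frac{dt}t$. Near $\XX_0$ this sheaf is locally free. The components of $\XX_0$ are called vertical, and the other components of $\BB$ horizontal.

\begin{prop}\label{prop:model}
After adjoining a root of $t$, again denoted by $t$, there are a smooth variety $\XX$, a projective birational morphism $\XX\to\PP^n\times C$, an snc divisor $\BB=\sum\BB_i$ and an effective divisor $P$ supported on $\BB$ with the following properties.
\begin{enumerate}
\item[(a)] $\XX_0$ is reduced and contained in $\BB$, and the generic fiber of $\XX\setminus\BB$ is an open subset of $V$.
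\item[(b)] $dh_0$ is a section of $\Omega^1_{\XX/C}(\log\BB)(P)$ with no zero on $P$.
\end{enumerate}
\end{prop}

\begin{proof}
If $h_0\in K$, use semistable reduction and take $P=0$. Otherwise we apply the weak toroidalization theorem \cite[Theorem 1.1]{ADK}. It states that a dominant morphism $Z\to Z_1$ of complex varieties becomes toroidal after projective birational modifications $Z'\to Z$ and $Z_1'\to Z_1$, where $Z'$ and $Z'_1$ are smooth with snc boundaries. Moreover, the complement of the boundary of $Z'$ can be made to embed in any given dense open subset of $Z$.

Take for $Z$ the closure of the graph of $h_0$ in $\PP^n\times\PP^1\times C$, and take $Z_1=\PP^1\times C$. As the open subset take the locus, over $C\setminus\{0\}$, where $x\in V$ and $dh_0\wedge dt\ne0$. Since the morphism is toroidal, the pull-back of $\Omega^2_{Z_1'}(\log)$ is a line subbundle of $\Omega^2_{Z'}(\log)$. The form $dh_0\wedge dt/t$ is a rational section of this subbundle, with zeros and poles only on the boundary. Hence $dh_0$ is a nowhere vanishing section of $\Omega^1_{Z'/C}(\log)(P-P')$, where $P$ and $P'$ are effective and supported on the boundary.

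Blowing up strata, we make $P$ and $P'$ disjoint. Then we make the special fiber reduced by the base change, normalization and projective toroidal subdivision of \cite{KKMS}. Under all these operations, the sheaf of relative logarithmic forms pulls back to the new one. So (b) holds for the pull-back of $P$.
\end{proof}

\subsection{The auxiliary factor}

An open subset of $\A^n_K$ has trivial Picard group, so there is an ample divisor $M=\sum a_i\BB_i$ on $\XX$. By the openness of ampleness, we may assume that
\begin{equation}\label{ai}
\text{the integers $a_i$ are non-zero and pairwise distinct.}
\end{equation}
After multiplying $M$ by a large integer, we find a finite-dimensional $\C$-subspace $\Lambda\subset\Ho^0(\XX,\OO(M))$ which generates the $2$-jets at every point of $\XX_0$. Let $g\in\Lambda$ be general. As a rational function, $g$ has divisor $Y-M$, where $Y$ is its zero locus as a section. By Bertini's theorem $\BB'=\BB+Y$ is snc.

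The variety $\XX\setminus Y$ is affine, and so is the generic fiber $V'$ of $\XX\setminus\BB'$. By \eqref{ai}, $V'$ is the complement in $V$ of the zeros and poles of $g$. We consider $\Phi g^\ve$ on $V'$. Its exponent is $\ve$ along $Y$, and has the form $\ell_i(\delta)-a_i\ve$ along $\BB_i$.

Put $\FF=\Omega^1_{\XX/C}(\log\BB')(P)$. As a section of this larger bundle, $dh_0$ may have zeros on $P\cap\XX_0$. We call them \emph{tangency points}.

\begin{lem}\label{lem:tang}
There are finitely many tangency points. At each of them, say $p$, there are analytic coordinates $(u_0,\dots,u_s,v_1,\dots,v_{n-s})$ centered at $p$ in which
\[
Y=\{u_0=0\},\quad\BB=\{u_1\cdots u_s=0\},\quad t=u_1\cdots u_r,\quad P=m\XX_0,\quad h_0=\lambda(t)+t^{-m}\theta .
\]
Here $1\le r\le s$, $m\ge1$, $\lambda\in\C[t^{-1}]$, and $\theta$ is a holomorphic function satisfying
\begin{equation}\label{morse}
\partial_{u_j}\theta(p)\ne0\quad(0\le j\le s),\qquad\partial_v\theta(p)=0,\qquad\det\partial_v^2\theta(p)\neq0 .
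\end{equation}
\end{lem}

\begin{proof}
Let $S\subset P\cap\XX_0$ be a connected open stratum of $\BB$. For $p\in S$, the value of $dh_0$ spans a line $\mathfrak l_p$ in the fiber of $\Omega^1_{\XX/C}(\log\BB)$, by Proposition \ref{prop:model}(b). This fiber contains $T_p^*S$. Its map to the fiber of $\Omega^1_{\XX/C}(\log\BB')$ is injective if $p\notin Y$. If $p\in Y$, the kernel is the conormal line of $Y\cap S$ in $S$.

Let $S'=\{p\in S\mid\mathfrak l_p\subset T^*_pS\}$. Then $p$ is a tangency point if and only if $p\in S'$, the section $g$ vanishes at $p$, and $d(g|_S)(p)\in\mathfrak l_p$. For $p\in S'$, these are $\dim S$ independent linear conditions on $g\in\Lambda$. Hence a general $g$ has finitely many tangency points on $S$, and none unless $S'=S$.

Suppose that $S'=S$. Near a point of $S$, take equations $u_1,\dots,u_s$ of the components of $\BB$ with $t=u_1\cdots u_r$, and complete them to a coordinate system. Expand $h_0=\sum_\beta c_\beta u^\beta$, where the $c_\beta$ are functions on $S$. Then
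\[
dh_0=\sum_\beta u^\beta\,(dc_\beta+c_\beta\,d\log u^\beta).
\]
Let $u^{-\beta_0}$ be the equation of $P$. The line $\mathfrak l$ is spanned by $dc_{\beta_0}+c_{\beta_0}d\log u^{\beta_0}$, so $c_{\beta_0}$ is not identically zero. As $S'=S$, the relative form $d\log u^{\beta_0}$ vanishes. This means that $u^{\beta_0}=t^{-m}$, and $m\ge1$ because $S\subset P$. The terms of $dh_0$ with $\beta\not\ge\beta_0$ vanish, so the corresponding terms of $h_0$ are constants times negative powers of $t$. Let $\lambda(t)$ be their sum. The rational function $\theta=t^m(h_0-\lambda)$ is then regular near $S$, and $d(\theta|_S)$ spans $\mathfrak l$.

The pairs $(p,g)$ satisfying the linear conditions above form a vector bundle over $S$. It is irreducible of dimension $\dim\Lambda$. The transversality of $Y$ to $S$ at $p$, together with \eqref{morse}, is a Zariski open condition on this bundle, and depends only on the $2$-jet of $g$. It is satisfied by the hypersurface $\theta-\theta(p)=\sum_{j\ge1}u_j+\sum v_i^2$, written in coordinates $(u_1,\dots,u_s,\theta,v)$. So the pairs violating it do not dominate $\Lambda$.
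\end{proof}

In particular, every component of $\BB$ through a tangency point is either vertical and contained in $P$, or horizontal and not contained in $P$.

\subsection{The regions}

A point of $V'(\mathbb K)$ specializes to a point of $\XX_0$. We construct regions of two kinds and distinguish them by the specializations of their points. In this subsection $(\delta,\ve)$ is generic.

\begin{lem}\label{lem:first}
Let $E\not\subset P$ be a vertical component, and let $W_E$ be its complement of the other components of $\BB'$. Then $W_E$ is a region, whose points specialize into $W_E$. It satisfies the regularization condition and has rank $\deg c_n(\FF|_E)$.
\end{lem}

\begin{proof}
Remove from $\XX$ all components of $\BB'$ except $E$. The result is affine and smooth over $C$, with generic fiber $V'$ and special fiber $W_E$. The $t$-adic completion of its coordinate ring is isomorphic to $\OO(W_E)[[t]]$. This defines $\rho^*$ and gives (R2). Condition (R1) holds because $E\not\subset P$.

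There is no tangency point on $E$. So $(E,P|_E)$ is an adapted compactification of $W_E$, with bundle $\FF|_E$. Let $a_E$ be the coefficient of $E$ in $M$. The coefficient of $\ve$ in the exponent is $1$ along $E\cap Y$. Along $E\cap\BB_i$ it is $-a_i$ if $\BB_i$ is horizontal, and $a_E-a_i$ if $\BB_i$ is vertical. By \eqref{ai}, Lemma \ref{lem:log}(3) applies.
\end{proof}

\begin{lem}\label{lem:second}
Let $p$ be a tangency point lying on $r$ vertical components. For each of these components $E$, the section $dh_0$ of $\FF|_E$ has a simple zero at $p$. Moreover, there are $r$ disjoint regions whose points specialize to $p$. Each of them satisfies the regularization condition and has rank one.
\end{lem}

\begin{proof}
We use the coordinates of Lemma \ref{lem:tang} and put $J=\{0,r+1,\dots,s\}$. In the frame formed by $t^{-m}du_j/u_j$ $(j\ne1)$ and $t^{-m}dv_i$, the components of $dh_0$ are
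\begin{equation}\label{comp}
u_j\partial_{u_j}\theta\ \ (j\in J),\qquad u_j\partial_{u_j}\theta-u_1\partial_{u_1}\theta\ \ (2\le j\le r),\qquad\partial_v\theta .
\end{equation}
By \eqref{morse}, these $n$ functions together with $u_1$ form a coordinate system. This proves the first assertion for $E=\{u_1=0\}$, and the other components are symmetric.

The functions \eqref{comp} define a smooth germ of a curve. On it $u_j=0$ for $j\in J$, and each of $u_1,\dots,u_r$ is a local parameter. So it has $r$ branches $(u^*(t),v^*(t))$. On each branch $u_1^*,\dots,u^*_r$ have order $1/r$ in $t$, and different branches have different leading coefficients of $u_1^*$. Fix a branch, put $\kappa=(m-1/r)/2$, and substitute
\[
u_j=t^m\xi_j\ \ (j\in J),\qquad v=v^*+t^{m/2}\eta,\qquad u_j=u_j^*\exp(t^\kappa y_j)\ \ (1\le j\le r).
\]
The new variables run over $W=\Gm^J\times\A^{n-s}\times\{y\in\A^r\mid\sum y_j=0\}$. If $r=1$ there is no variable $y$, and otherwise $0<\kappa<m/2$. Every $u_j$ becomes a unit of $\OO(W)(\!(t^{1/2r})\!)$, so the substitution defines a homomorphism $\rho^*$ on $\OO(V')$. It can be solved for $(\xi,\eta,y)$, which gives (R2). Different branches have disjoint images.

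Expand $t^{-m}\theta$ in $(\xi,\eta,y)$, and consider a monomial of degrees $(i_1,i_2,i_3)$. The order in $t$ of its coefficient is at least
\[
m(i_1-1)+\tfrac m2i_2\quad(i_3=0),\qquad\quad mi_1+\tfrac m2i_2+(i_3-2)\kappa\quad(i_3\geq1).
\]
In the second case we used that a derivative $u_j\partial_{u_j}$ produces a factor $u_j^*$. The terms of degrees $(0,1,0)$ and $(0,0,1)$ vanish by the choice of the branch. So every non-constant term has positive order, except for those of degrees $(1,0,0)$, $(0,2,0)$ and $(0,0,2)$. Hence (R1) holds, and up to an additive constant
\[
f_W=\sum_{j\in J}\partial_{u_j}\theta(p)\,\xi_j+\frac12\,\partial_v^2\theta(p)(\eta,\eta)+\frac b2\sum_{j=1}^ry_j^2 .
\]
Here $b\ne0$ is the coefficient of $t^{1/r}$ in $u_1\partial_{u_1}\theta$ on the branch. The quadratic part of $f_W$ is non-degenerate.

Each of $x_1,\dots,x_n,h_1,\dots,h_k,g$ is a unit at $p$ times a monomial in $u$. After a linear change of $(\eta,y)$, the integrand $\Phi_W$ is therefore, up to a constant, a product of one-variable factors $e^{\zeta^2}$ on $\A^1$ and $e^{b_j\xi_j}\xi_j^{\ell_j}$ on $\Gm$. Here $b_j\neq0$, and $\ell_j\notin\Z$ is the exponent along $u_j=0$. By Lemma \ref{lem:log}, each factor satisfies the regularization condition and has rank one. The K\"unneth formula completes the proof.
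\end{proof}

\subsection{The proof of Theorem \ref{thm:intro}(2)}

The regions of Lemmas \ref{lem:first} and \ref{lem:second} have disjoint images, so they form a system $W$. No horizontal component of $P$ contains a tangency point. By properness, the generic fiber $(\XX_K,P_K)$ is an adapted compactification of $V'$, and by \eqref{ai} Lemma \ref{lem:log}(3) applies to it. Since $\XX_0$ is reduced,
\[
\rk V'=\deg c_n(\FF|_{\XX_K})=\sum_{E\not\subset P}\deg c_n(\FF|_E)+\sum_{E\subset P}\deg c_n(\FF|_E),
\]
where $E$ runs over the vertical components. The first sum is the total rank of the regions of Lemma \ref{lem:first}. The second sum counts each tangency point once for every vertical component through it, so it is the total rank of the regions of Lemma \ref{lem:second}. Thus $\rk W=\rk V'$. By Theorem \ref{thm:crit}, the system is complete for generic $(\delta,\ve)$.

Let $\phi,\psi\in\Omega^n(V)$. Lemma \ref{lem:rat} gives rational functions $\beta(\delta)=\langle\phi,\psi\rangle_V$ and $\beta'(\delta,\ve)=\langle\phi,\psi\rangle_{V'}$ with coefficients in $K$. By the same lemma and \eqref{factor}, the coefficients of the right-hand side of \eqref{main} are rational in $(\delta,\ve)$. By completeness they are the Laurent coefficients of $\beta'$. It remains to compare $\beta'$ with $\beta$.

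Choose an snc compactification $X$ of $V$ over $K$ on which all $x_i$ and $h_0,\dots,h_k$ extend to morphisms to $\PP^1$. Choose an snc compactification $X'$ of $V'$ with a morphism $\pi:X'\to X$ extending the inclusion. Let $B\geq0$ be a boundary divisor on $X$ which bounds the poles of $\phi$ and $\psi$. Then $\pi^*B$ bounds their poles on $X'$. Along each component of $\pi^*B$, one of $x_1,\dots,x_n,h_1,\dots,h_k$ has a zero or a pole. So the exponent along this component is a non-zero linear form in $\delta$ even when $\ve=0$.

By Lemmas \ref{lem:log}(1) and \ref{lem:rat}, $\beta'$ is given by \eqref{trace} with the divisor $\pi^*B$. Moreover, this formula is defined at the generic point of $\{\ve=0\}$, with a denominator independent of $t$. At $\ve=0$, pull-back maps $\KK(\pm B)$ to $\KK(\pm\pi^*B)$, and it commutes with $\iota$, $\operatorname{pr}$ and $\operatorname{Tr}$. Hence $\beta'(\delta,0)=\beta(\delta)$, and the same equality holds for each Laurent coefficient.

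Finally, let $\delta$ satisfy the regularization condition on $V$. By Lemma \ref{lem:rat}, the reduced denominator of $\beta$ is independent of $t$ and does not vanish at $\delta$. So the Laurent coefficients of $\beta$ are regular at $\delta$, and their values are the Laurent coefficients of $\langle\phi,\psi\rangle_V$. This proves Theorem \ref{thm:intro}(2). \qed

\end{document}
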